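# Exact longitudinal solitons in a one-dimensional rhombic waveguide array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longitudinal solitons of the rhombic array with opposite refractive indices are studied rigorously for arbitrary Kerr coefficients. Exact solitons of arbitrarily small amplitude are shown to exist at every velocity for which the effective nonlinearity is nonzero. If the outer waveguides are mismatched and the velocity lies outside a discrete set, the small one-hump solitons predicted by the multi-scale method do not exist. Instead there are exact solitons with any number $N\ge2$ of humps, whose amplitude parameter is quantized as $\varepsilon_n\sim(2n)^{-1/2}$. At the center of the gap, a one-hump soliton of finite amplitude is found in closed form for mismatched waveguides and is continued to a one-parameter family.

## 1. Introduction

Arrays of coupled waveguides are a convenient setting for discrete wave phenomena, and the rhombic array is one of the simplest with a flat band [1,2]. When its central and outer waveguides have refractive indices of opposite signs, the fields obey [3]

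$$
\begin{aligned}
&i(\partial_t+\partial_x)A_n+B_n+B_{n-1}+\gamma(C_n+C_{n-1})+\mu_a|A_n|^2A_n=0,\\
&i(\partial_t-\partial_x)B_n+A_n+A_{n+1}+\mu_b|B_n|^2B_n=0,\\
&i(\partial_t-\partial_x)C_n+\gamma(A_n+A_{n+1})+\mu_c|C_n|^2C_n=0,
\end{aligned}\tag{1}
$$

with $\gamma>0$. (The last term is misprinted as $\mu_c|B|^2B$ in Eq. (1) of [3].) Linear waves $\propto e^{i(kx-\omega t+qn)}$, $|q|<\pi$, satisfy $\omega=-k$ or $\omega^2=k^2+\delta^2$, where $\delta=2\sqrt{1+\gamma^2}\cos(q/2)$.

With linear outer waveguides, the rhombic array reduces to two fields [4]. The same reduction applies to (1) whenever $\mu_b=\gamma^2\mu_c$. We call such an array *matched*; its solitons are the classical gap solitons [5,6]. For general coefficients, Shaykin [3] obtained sech-shaped solitons as the first term of a formal series in a small parameter $\varepsilon$.

That series does not decide whether a soliton exists. The branch $\omega=-k$ crosses the gap, so any soliton is embedded in the linear spectrum [7] and may radiate beyond all orders in $\varepsilon$ [8]. Here we answer the existence question:

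* Exact small solitons exist for all Kerr coefficients and all velocities at which the effective nonlinearity is nonzero (Theorem 2).
* In a mismatched array, at non-exceptional velocities, they cannot have one hump (Theorem 1), but they can have any larger number of humps (Theorem 2).
* Mismatched arrays can carry one-hump solitons of finite amplitude, one of which is explicit (Theorem 3).

Comparing invariant manifolds near a complex singularity is a known method [8,9], and Section 2.2 follows the scheme used in [9] for Hopf-zero points. Bound states of radiating pulses were found by formal asymptotics in other equations [10,11]. Sequences of homoclinic orbits near saddle-centers were proved to exist in other systems in [12–14]. We use these ideas, but prove all the estimates needed for (1).

## 2. Solitons along the waveguides

For a velocity $|V|<1$ put

$$
X=\frac{\delta(x-Vt)}{\sqrt{1-V^2}},\quad T=\frac{\delta(t-Vx)}{\sqrt{1-V^2}},\quad \Lambda=\sqrt{\frac{1+V}{1-V}},\quad p_1=\frac1{1+\gamma^2},\quad p_2=1-p_1 .
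$$

The substitution

$$
A_n=\sqrt{\delta\Lambda^3}\,a(X)e^{iqn-iwT},\qquad \{B_n,C_n\}=-\sqrt{\delta\Lambda}\,\{\sqrt{p_1}\,b_1(X),\sqrt{p_2}\,b_2(X)\}\,e^{iq(n+1/2)-iwT}
$$

turns (1) into

$$
a'=i(wa-u+\nu_0|a|^2a),\qquad b_j'=-i(wb_j-a+\nu_j|b_j|^2b_j),\qquad u=p_1b_1+p_2b_2, \tag{2}
$$

where $\nu_0=\mu_a\Lambda^4$, $\nu_1=p_1\mu_b$, $\nu_2=p_2\mu_c$. We take $|w|<1$ and write

$$
\kappa=\sqrt{1-w^2},\qquad \nu=\nu_0+p_1\nu_1+p_2\nu_2,\qquad c=\sqrt{p_1p_2}\,(\nu_1-\nu_2).
$$

The array is matched exactly when $c=0$. The packets of [3], whether outside, on or inside the gap, have $\kappa=\varepsilon/\sqrt{1+\varepsilon^2}$. At $V=0$ the coefficient $\theta$ of [3] equals $\nu/\delta$.

A *soliton* is a nonzero solution of (2) that tends to zero as $X\to\pm\infty$. A *hump* is a local maximum of $|a|$. System (2) conserves the flux $|a|^2-\sum p_j|b_j|^2$ and the energy

$$
w\Big(|a|^2+\sum p_j|b_j|^2\Big)-2\,\mathrm{Re}(\bar au)+\tfrac12\Big(\nu_0|a|^4+\sum p_j\nu_j|b_j|^4\Big).
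$$

Both vanish on a soliton, so $a$ has no zeros.

**The outgoing solution.** The linear part of (2) has eigenvalues $\kappa,-\kappa,-iw$. Let $Y=(Y_+,Y_-,Y_0)$ be the corresponding coordinates. Zero flux gives $|Y_0|^2\le C|Y_+||Y_-|$.

For a solution vanishing at $-\infty$, put $m(X)=\sup_{X'\le X}|Y(X')|$. For $X$ near $-\infty$, variation of constants gives $|Y_-|\le Cm^3$. Hence $|Y_0|\le Cm^2$ and $|Y_+|'\ge\kappa|Y_+|-Cm^3$. It follows that $|Y_+|$ is increasing and decays exponentially at $-\infty$.

So the solution lies on the unstable manifold, which is a single orbit up to a constant phase. We call this orbit the *outgoing solution*. For given $(w,V)$ it is the only candidate for a soliton.

Put $I=|a|^2$, $m_j=b_j/a$ and $U=u/a=P+iQ$. Then

$$
I'=2QI,\qquad m_j'=-i\big[(2w-U)m_j-1+I(\nu_0+\nu_j|m_j|^2)m_j\big], \tag{3}
$$

and the conservation laws read

$$
\sum p_j|m_j|^2=1,\qquad 4(P-w)=IW,\qquad W=\nu_0+\sum p_j\nu_j|m_j|^4. \tag{4}
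$$

System (2) is invariant under complex conjugation combined with $X\to-X$. This gives a criterion:

> **(S)** If $m_1$ and $m_2$ are both real at some point of the outgoing solution, then that solution is symmetric about this point and is a soliton.

### 2.1. Near the edge of the gap ($\kappa\ll1$)

Let $\nu\ne0$, $\lambda=1/\nu$ and $\operatorname{sign}w=\operatorname{sign}\nu$. The symmetry $(a,b_j,w,\nu_k)\to(\bar a,-\bar b_j,-w,-\nu_k)$ preserves the products $\lambda\nu_k$, so we may assume $\nu>0$ and $w>0$.

Write $m_1=U+\gamma z$ and $m_2=U-z/\gamma$. By (4), $P=(1-Q^2-|z|^2)^{1/2}$ and

$$
I=\frac{4E}{(P+w)W},\qquad E=D-|z|^2,\qquad D=\kappa^2-Q^2 .
$$

The outgoing solution starts at $(Q,z)=(\kappa,0)$. Since $I>0$, it remains in the ball $E>0$, where $I=2\lambda E(1+O(\kappa))$. Equations (3) become

$$
Q'=|z|^2-Ef,\qquad z'=-(iw+Q)z+Eg, \tag{5}
$$

$$
f=\frac4{P+w}\Big[\frac{\nu_0P+\mathrm{Re}\,F}{W}-\frac P2\Big],\qquad g=\frac{i}{P+w}\Big[z-\frac{4(\nu_0z+G)}{W}\Big],
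$$

with $F=\sum p_j\nu_j|m_j|^2m_j$ and $G=\sqrt{p_1p_2}\,(\nu_1|m_1|^2m_1-\nu_2|m_2|^2m_2)$. Conversely, every solution of (5) in the ball lifts to a solution of (2). The reversing symmetry is $R(Q,z)=(-Q,\bar z)$, and (S) requires $Q=\mathrm{Im}\,z=0$.

Fix $\gamma,\nu_1,\nu_2$. Since $\nu_0/\nu=1-\lambda\sum p_j\nu_j$, the functions $f,g$ are holomorphic in $(Q,z,\bar z,\kappa,\lambda)$ near $Q=z=\bar z=\kappa=0$, for $\lambda$ in any bounded complex set. At that point $f=1$ and $g=-2ic\lambda$.

If $c=0$, the line $z=0$ is invariant, and it carries the classical soliton $I=4\lambda\kappa^2/(\cosh2\kappa X+w)$ [5,6].

### 2.2. One hump

**Construction of the outgoing solution.** Introduce a complex variable $\xi$ and two unknowns $Z,Z^*$ by

$$
Q=-\kappa\tanh\kappa\xi,\qquad z=DZ,\qquad \bar z=DZ^* .
$$

Then $d\xi/dX=h:=(1-DZZ^*)f-DZZ^*$, and

$$
Z_\xi=-2QZ+h^{-1}\big[-(iw+Q)Z+(1-DZZ^*)g\big].
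$$

Together with its conjugate, this equation has the form

$$
Z_\xi=-i(Z+2c\lambda)+\Psi,\qquad Z^*_\xi=i(Z^*+2c\lambda)+\Psi^*. \tag{6}
$$

For bounded $Z,Z^*$, the holomorphic functions $\Psi,\Psi^*$ and their derivatives in $Z,Z^*$ are $O(|Q|+\kappa)$.

Let $\mathcal C=\{\zeta:\mathrm{Re}\,\zeta\le-|\mathrm{Im}\,\zeta|\}$. Let $\mathcal D_\kappa$ be the set of $\xi$ such that the cone $\xi+\mathcal C$ is at distance greater than $M$ from the poles of $Q$. For $\kappa\le1/M$ we have $|Q|\le C/M$ on $\mathcal D_\kappa$. Consider

$$
\begin{aligned}
Z(\xi)&=-2c\lambda-\int_0^{\infty e^{3\pi i/4}}e^{i\zeta}\,\Psi(\xi+\zeta)\,d\zeta,\\
Z^*(\xi)&=-2c\lambda-\int_0^{\infty e^{-3\pi i/4}}e^{-i\zeta}\,\Psi^*(\xi+\zeta)\,d\zeta .
\end{aligned}\tag{7}
$$

The kernels decay exponentially. For large fixed $M$, (7) is therefore a contraction on the unit ball about $(-2c\lambda,-2c\lambda)$ in the space of bounded holomorphic pairs on $\mathcal D_\kappa$.

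The fixed point $\mathbf Z^-=(Z^-,Z^{-*})$ solves (6), is holomorphic in $\lambda$, and lies within $O(1/M)$ of the center of the ball. By uniqueness it has period $i\pi/\kappa$, and $Z^{-*}=\overline{Z^-}$ for real $\xi$ and $\lambda$. Since it tends to $(Q,z)=(\kappa,0)$ as $\xi\to-\infty$, it is the outgoing solution.

Its mirror image $\mathbf Z^+(\xi)=(Z^{-*}(-\xi),Z^-(-\xi))$ is defined on $-\mathcal D_\kappa$ and tends to $(-\kappa,0)$. Put $\Delta=(\Delta_1,\Delta_2)=\mathbf Z^--\mathbf Z^+$. At the first hump, $\xi=0$, we have

$$
\Delta_2(0)=-\Delta_1(0),\qquad \kappa^2\Delta_1(0)=is,\qquad s:=2\kappa^2\,\mathrm{Im}\,Z^-(0),\qquad |s|\le\kappa^2 .
$$

If $s=0$, criterion (S) gives a one-hump soliton. If $s\ne0$, Section 2.3 shows that $I$ passes through a strict minimum after the first hump. Thus **a one-hump soliton exists exactly when $s=0$.**

**Size of $s$.** On the segment $\xi=it$, $0\le t\le\pi/(2\kappa)-2M$, we have $|Q|+\kappa\le C\varrho$ with $\varrho=(\pi/(2\kappa)-t)^{-1}$. Subtracting the two copies of (6) gives

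$$
\frac{d\Delta_1}{dt}=\Delta_1+O(\varrho)|\Delta|,\qquad \frac{d\Delta_2}{dt}=-\Delta_2+O(\varrho)|\Delta| .
$$

For large $M$ the inequality $|\Delta_2|\le|\Delta_1|$, which holds at $t=0$, is preserved. Hence either $\Delta\equiv0$ or $d\ln|\Delta_1|/dt=1+O(\varrho)$. In both cases

$$
|s|=\Big|\Delta\Big(\frac{i\pi}{2\kappa}-2iM\Big)\Big|\,\exp\Big[-\frac{\pi}{2\kappa}+O\Big(\ln\frac1\kappa\Big)\Big]. \tag{8}
$$

Put $\eta=\xi-i\pi/(2\kappa)$, so that $Q=-\kappa\coth\kappa\eta\to-1/\eta$ as $\kappa\to0$. The same contraction works at $\kappa=0$ on $\mathcal D_0=\{\eta:\operatorname{dist}(\eta+\mathcal C,0)>M\}$. By Montel's theorem, dominated convergence in (7) and uniqueness, $\mathbf Z^\pm$ converge to the solutions with $\kappa=0$, locally uniformly in $\eta$ and $\lambda$.

So the prefactor in (8) tends to $|S(\lambda)|$, where $S(\lambda)$ is the value of $\Delta$ at $\kappa=0$, $\eta=-2iM$. This vector is holomorphic in $\lambda$ on any given disc, once $M$ is large. It vanishes exactly when $\mathbf Z^-\equiv\mathbf Z^+$ in the lower component of $\mathcal D_0\cap(-\mathcal D_0)$, and this property does not depend on $M$. Call $\lambda\in\mathbb C$ *exceptional* if $S(\lambda)=0$.

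**Exceptional values are isolated when $c\neq0$.** Suppose they accumulate at a finite point. Then $S\equiv0$ near $\lambda=0$. By reflection, $\mathbf Z^-=\mathbf Z^+$ in the upper component as well. The two solutions therefore join into a function that is single-valued for $|\eta|>\sqrt2M$. So $z$ is single-valued in a punctured neighborhood of $Q=0$, and holomorphic in $\lambda$.

Write $z=\lambda z_1+O(\lambda^2)$. At $\lambda=\kappa=0$ we have $z=0$ and $Q'=2P(1-P)$, which is solved by $U=(2X-i)/(2X+i)$. Here $1/X$ is a local coordinate at $Q=0$, so $z_1$ is single-valued for large $|X|$. The first order of (5) gives

$$
z_1'=-(i+Q)z_1-i(P-1)(3z_1+4cU)=\Big(-i+\frac4{2X-i}-\frac2{2X+i}\Big)z_1+\frac{8ic}{(2X+i)^2}.
$$

This is equivalent to

$$
\frac{d}{dX}\Big[\frac{(2X+i)e^{iX}}{(2X-i)^2}\,z_1\Big]=\frac{ic\,e^{iX}}{(X+i/2)(X-i/2)^2}.
$$

The integral of the left side around a large circle is zero. The residues of the right side add up to $ic\,(2e^{-1/2}-e^{1/2})\ne0$. This contradiction proves the claim.

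Call a velocity $V$ exceptional if $\lambda=1/\nu(V)$ is exceptional. For $\mu_a\ne0$ the function $\nu(V)$ is strictly monotone. We have obtained the following.

**Theorem 1.** *Let $\mu_b\ne\gamma^2\mu_c$, $\nu(V)\neq0$, and let $V$ be non-exceptional. Then*

$$
\ln|s|=-\frac{\pi}{2\kappa}+O\Big(\ln\frac1\kappa\Big), \tag{9}
$$

*and for all small $\kappa$ there is no one-hump soliton with $w=\operatorname{sign}\nu\,\sqrt{1-\kappa^2}$. This holds locally uniformly in $V$.*

*If $\mu_a\ne0$, the exceptional velocities can accumulate only at a point of $[-1,1)$ where $\nu$ vanishes. If $\mu_a(\mu_b+\gamma^4\mu_c)>0$, there are at most finitely many of them.*

### 2.3. Between the humps

We now follow a solution past a hump. Write the orbit $\mathbf Z^+$ as $z=\sigma(Q)=DZ^+$, and set

$$
\tau(Q)=\frac{\sigma}{D-|\sigma|^2}=\frac{Z^+}{1-DZ^+Z^{+*}},\qquad y=z-E\tau(Q),\qquad -\kappa\le Q\le0 .
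$$

By periodicity and boundedness, $\mathbf Z^+$ is a bounded holomorphic function of $Q$ in the complex $\kappa/4$-neighborhood of $[-\kappa,0]$. The singularity at $Q=-\kappa$ is removable. Hence $\tau=O(1)$ and, by Cauchy's estimate, $\tau_Q=O(1/\kappa)$. Also

$$
y=z-\sigma+(|z|^2-|\sigma|^2)\tau,\qquad\text{so}\qquad |y|=|z-\sigma|(1+O(\kappa)).
$$

From (5) we have $E'=2E\,(Qf-\mathrm{Re}\,\bar zg)$. Therefore $y'=-(iw+Q)y+E\mathcal B$, where

$$
\mathcal B=g-(iw+Q)\tau-2(Qf-\mathrm{Re}\,\bar zg)\tau-\tau_Q(|z|^2-Ef).
$$

The function $\mathcal B$ vanishes on the orbit $z=\sigma$, and its derivatives in $z,\bar z$ are $O(1)$. So $\mathcal B=O(|y|)$. Combining this with $I'=2QI$ gives

$$
\big(\ln(y\sqrt I)\big)'=-iw+O(E). \tag{10}
$$

Start at $X=0$ with $Q=0$ and $0<|y_0|\le\kappa^2$, and fix a large $K$. For $X\le K/\kappa$, (10) gives $z=O(\kappa^2)$. Then (5) yields

$$
Q=-\kappa(\tanh\kappa X+o(1)),\qquad E=\kappa^2(\operatorname{sech}^2\kappa X+o(1)). \tag{11}
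$$

Afterwards $I$ decreases as long as $Q<0$, so $E\le2\kappa^2\operatorname{sech}^2K$. There are two regimes:

* While $Q\le-\kappa/2$, the intensity $I$ decays at a rate of at least $\kappa$.
* Once $Q\ge-\kappa/2$, we have $Q'=D-(1+f)E\ge\kappa^2/2$, and $Q$ reaches zero within a time $1/\kappa$.

Consequently the integral of $E$ over $X\ge K/\kappa$, up to the return to $Q=0$, is at most $C\kappa\operatorname{sech}^2K$. The first regime cannot last forever. Otherwise $|y|\sqrt I$ would tend to zero, whereas (10) would give it a nonzero limit.

The orbit therefore returns to $Q=0$ transversally, at a finite point $X=L$. This is a strict minimum of $I$, which we call a *valley*. Since $K$ is arbitrary, $E(L)=o(\kappa^2)$, and $|y(L)|=\kappa(1+o(1))$.

To find $L$, integrate the identity

$$
(\ln(\kappa-Q))'=-(\kappa+Q)+\frac{(1+f)E}{\kappa-Q}
$$

from $0$ to $L$. With (11) and the bound on the integral of $E$, this gives $\int_0^L(\kappa+Q)\,dX=2\ln2+o(1)$. Now use (10), $\int_0^LE\,dX=O(\kappa)$ and $\ln[I(0)/I(L)]=-2\int_0^LQ\,dX$. Uniformly in $y_0$ we obtain

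$$
E(L)=|y_0|^2(1+o(1)),\qquad \kappa L=\ln\frac{4\kappa}{|y_0|}+o(1),\qquad \arg z(L)=\arg y_0-wL+O(\kappa). \tag{12}
$$

All arguments are taken on continuous branches.

**The next hump.** The map from $y_0$ to the valley point is a local diffeomorphism. By the first relation in (12), its image is both open and closed in the annulus $\{Q=0,\ 0<E<\kappa^4/2\}$, and so contains this annulus. Thus the mirror image of a valley point in the annulus is itself the end of such a passage. By reversibility, (12) also describes the way from the valley to the next hump.

At a hump, put $y^-=z-E\,\overline{\tau(0)}$. This quantity vanishes at the first hump of the outgoing solution. Since $s=-2\,\mathrm{Im}\,\sigma(0)$,

$$
y=y^-+is(1+o(1)),\qquad \mathrm{Im}\,z=\mathrm{Im}\,y^-+\tfrac s2(1+o(1)). \tag{13}
$$

Label the humps of the outgoing solution by $j$, so that $y_1=is$. As long as $0<|y_j|\le\kappa^2/2$, two applications of (12) give

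$$
|y^-_{j+1}|=|y_j|(1+o(1)),\qquad \arg y_{j+1}^-=\arg y_j-\frac{2w}\kappa\Big(\ln\frac{4\kappa}{|y_j|}+o(1)\Big). \tag{14}
$$

By transversality, all these quantities depend continuously on $\kappa$.

### 2.4. Several humps

Let $\varphi_j$ be the argument of $z$ at the $j$-th valley. By (S), the condition $\varphi_j\in\pi\mathbb Z$ gives a soliton with $2j$ humps. The condition $\mathrm{Im}\,z=0$ at hump $j+1$ gives a soliton with $2j+1$ humps.

**Arbitrary velocity.** If $s(\kappa)$ vanishes along a sequence $\kappa\to0$, we have one-hump solitons along that sequence. Otherwise $\varphi_1(\kappa)$ is continuous on some interval $(0,\kappa_0)$. By (12) it tends to $-\infty$ as $\kappa\to0$, so it takes the value $-\pi n$ for every large $n$. This gives a sequence of two-hump solitons.

**Non-exceptional velocity.** Now (9) and (12) give $\varphi_1=-\frac{\pi}{2\kappa^2}(1+o(1))$. The two-hump solitons just found therefore have $\kappa=(2n)^{-1/2}(1+o(1))$.

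For more humps, put

$$
\rho_j=|y_j|/|s|,\qquad \alpha_j=\arg\big(y^-_{j+1}/(is)\big).
$$

By (14), $\alpha_1=-\pi\kappa^{-2}(1+o(1))$. For large $n$, choose a compact interval $J_1$ of values of $\kappa$ whose image under $\alpha_1$ is exactly $[-2\pi(n+1),-2\pi n]$. On $J_1$ we have $\kappa=(2n)^{-1/2}(1+o(1))$. As long as $\ln\rho_j$ and $\arg(y_j/(is))$ stay bounded, comparing (12) and (14) for the indices $j$ and $1$ gives

$$
\alpha_j=-2\pi n+2\sqrt{2n}\,(\ln\rho_j+o(1)),\qquad \varphi_j=-\pi n+\sqrt{2n}\,(\ln\rho_j+o(1)). \tag{15}
$$

We construct nested intervals $J_j$ with the following properties:

1. On $J_j$ we have $1\le\rho_j\le2j$ and $|\arg(y_j/(is))|\le\pi$.
2. The image $\alpha_j(J_j)$ is a segment between two consecutive multiples of $2\pi$.

The interval $J_1$ has these properties. Suppose $J_j$ has been found. By (15), $\rho_j=\rho+o(1)$ on $J_j$ for some constant $\rho\in[1,2j]$. By (13) and (14), at hump $j+1$,

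$$
\mathrm{Im}\,z=s\big(\rho\cos\alpha_j+\tfrac12+o(1)\big),\qquad \frac{y_{j+1}}{is}=1+\rho e^{i\alpha_j}+o(1).
$$

The first expression changes sign on $J_j$. This yields a soliton with $2j+1$ humps.

Next take a subinterval of $J_j$ on which $\alpha_j$, modulo $2\pi$, runs exactly over $[0,\pi/2]$. On it $y_{j+1}$ has property 1, and $\rho_{j+1}$ changes from $1+\rho+o(1)$ to $\sqrt{1+\rho^2}+o(1)$. By (15), both $\varphi_{j+1}$ and $\alpha_{j+1}$ then vary by at least a positive constant times $\sqrt n$.

The variation of $\varphi_{j+1}$ yields a soliton with $2j+2$ humps. The variation of $\alpha_{j+1}$ allows us to choose $J_{j+1}$. This completes the induction for any fixed number of steps, once $n$ is large.

Different $n$ give different solitons, because they correspond to different values of $\varphi_1$ (for two humps) or of $\alpha_1$ (for more). The shape and spacing of the humps follow from (11) and (12). We have proved the following.

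**Theorem 2.** *Let $\gamma>0$, $|q|<\pi$ and the real coefficients $\mu_a,\mu_b,\mu_c$ be arbitrary, and let $|V|<1$ satisfy $\nu(V)\ne0$.*

*(a) System (1) has exact longitudinal solitons of velocity $V$, with one or two humps, along a sequence $\kappa\to0$.*

*(b) Suppose in addition that $\mu_b\ne\gamma^2\mu_c$ and that $V$ is non-exceptional. Then for every $N\ge2$ and all $n\geq n_0(N)$ there is a soliton with exactly $N$ humps. These solitons are distinct, and as $n\to\infty$ they satisfy*

$$
\kappa_n=\frac{1+o(1)}{\sqrt{2n}},\qquad |a|^2=\frac{2\kappa_n^2}{|\nu|}\Big[\sum_{j=1}^N\operatorname{sech}^2\kappa_n(X-X_j)+o(1)\Big],\qquad X_{j+1}-X_j=2\pi n(1+o(1)),
$$

*where the second relation is uniform in $X$.*

Since $\varepsilon=\kappa(1+O(\kappa^2))$, the allowed amplitudes obey $\varepsilon_n\sim(2n)^{-1/2}$. To leading order this rule depends neither on the material nor on the velocity.

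## 3. Solitons at the center of the gap

We now drop the assumption of small amplitude. Let $c\neq0$. Exchanging the labels if necessary, assume $\nu_1>\nu_2$. With $m_j=r_je^{i\psi_j}$, equations (3) read

$$
(\ln r_j)'=\frac{\sin\psi_j}{r_j}-Q,\qquad \psi_j'=-2w+\frac{\cos\psi_j}{r_j}+P-I(\nu_0+\nu_jr_j^2). \tag{16}
$$

At $w=0$ we try

$$
r_1=r_2=1,\qquad \psi_1=-\chi,\qquad \psi_2=\pi+\chi,\qquad I=I_*\cos\chi,\qquad \chi=\arctan\sinh2X .
$$

Then $\chi'=2\cos\chi$, $Q=-\sin\chi$ and $P=(p_1-p_2)\cos\chi$. The equations for $I$ and $r_j$ hold identically. Those for $\psi_j$ require

$$
I_*(\nu_0+\nu_1)=2(1+p_1),\qquad I_*(\nu_0+\nu_2)=-2(1+p_2).
$$

So $I_*=6/(\nu_1-\nu_2)$, and $\nu_0$ must equal $\nu_0^*=-[(1+p_2)\nu_1+(1+p_1)\nu_2]/3$. In the original parameters this condition is

$$
\mu_a\Big(\frac{1+V}{1-V}\Big)^2=-\frac{(1+2\gamma^2)\mu_b+\gamma^2(2+\gamma^2)\mu_c}{3(1+\gamma^2)^2}. \tag{17}
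$$

The phase of $a$ follows from $(\arg a)'=\nu_0I-P=-(\nu_1+\nu_2)I/2$. We obtain the exact soliton

$$
a=\sqrt{\frac{6\operatorname{sech}2X}{\nu_1-\nu_2}}\;\exp\Big[-\frac{3i}2\,\frac{\nu_1+\nu_2}{\nu_1-\nu_2}\,\chi\Big],\qquad b_1=e^{-i\chi}a,\qquad b_2=-e^{i\chi}a . \tag{18}
$$

The two outer fields are in antiphase at the center of the pulse, so (18) is not a solution of a two-wave reduction $b_1=b_2$.

**Continuation.** For $(w,\nu_0)$ near $(0,\nu_0^*)$, put $\ell=\ln(r_1/r_2)$ and $\beta=\psi_1+\psi_2-\pi$ on the outgoing solution. The phase $\psi_1$ crosses zero transversally near $X=0$. Let $\beta_0(w,\nu_0)$ be the value of $\beta$ at this crossing. This function is real-analytic, and by (S) each of its zeros gives a soliton.

Eliminating $P$ by (4), we find from (16)

$$
\ell'=\frac{\sin\psi_1}{r_1}-\frac{\sin\psi_2}{r_2},\qquad
\beta'=-2w+\sum_j\frac{\cos\psi_j}{r_j}-I\Big[\frac32\nu_0+\sum_j\nu_j\Big(r_j^2-\frac{p_j}2r_j^4\Big)\Big].
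$$

Linearize these equations about (18). By (4), $\ln r_1=p_2\ell$ and $\ln r_2=-p_1\ell$ to first order. With $4\Theta^2=1+2I_*(p_2^2\nu_1-p_1^2\nu_2)$, we get

$$
\ell'=\ell\sin\chi+\beta\cos\chi,\qquad \beta'=\beta\sin\chi-4\Theta^2\ell\cos\chi-2w-\tfrac32I(\nu_0-\nu_0^*).
$$

In terms of $(\hat\ell,\hat\beta)=(\ell,\beta)\sqrt{\cos\chi}$, the coefficients become constant:

$$
\hat\ell_\chi=\tfrac12\hat\beta,\qquad \hat\beta_\chi=-2\Theta^2\hat\ell-w\cos^{-1/2}\chi-\tfrac34I_*(\nu_0-\nu_0^*)\cos^{1/2}\chi .
$$

The unstable manifold depends smoothly on the parameters. Hence $\ell$ and $\beta$ stay bounded as $X\to-\infty$, and $\hat\ell=\hat\beta=0$ at $\chi=-\pi/2$. Integrating the derivative of $\hat\beta\cos\Theta\chi+2\Theta\hat\ell\sin\Theta\chi$ over $(-\pi/2,0)$ gives

$$
\frac{\partial\beta_0}{\partial w}=-\mathcal J_{1/2},\qquad \frac{\partial\beta_0}{\partial\nu_0}=-\frac34I_*\,\mathcal J_{3/2}.
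$$

Here, by formula 3.631.9 of [15],

$$
\mathcal J_\alpha=\int_0^{\pi/2}\cos^{\alpha-1}\chi\,\cos\Theta\chi\,d\chi=\frac{\pi\,\Gamma(\alpha)}{2^\alpha\,\Gamma\big(\frac{\alpha+1+\Theta}2\big)\Gamma\big(\frac{\alpha+1-\Theta}2\big)} .
$$

The integral $\mathcal J_{1/2}$ vanishes only for $\pm\Theta=\frac32,\frac72,\dots$. The integral $\mathcal J_{3/2}$ vanishes only for $\pm\Theta=\frac52,\frac92,\dots$. They never vanish together, so the implicit function theorem applies for all values of the coefficients.

On the resulting curve, $Q$ remains positive up to the symmetry point, as it does for (18). These solitons therefore have one hump.

**Theorem 3.** *Let $\mu_b\ne\gamma^2\mu_c$ and $\mu_a\big[(1+2\gamma^2)\mu_b+\gamma^2(2+\gamma^2)\mu_c\big]<0$. Then (17) determines a unique velocity $V_0\in(-1,1)$, and for every $|q|<\pi$ formula (18) gives an exact soliton of (1) with this velocity. Through the point $(w,V)=(0,V_0)$ there passes a regular analytic curve of one-hump solitons.*

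For example, the values $\gamma=1$, $\mu_a=-1$, $\mu_b=3$, $\mu_c=1$ give a standing soliton with $|a|^2=6\operatorname{sech}2X$.

## 4. Conclusions

A nonzero effective nonlinearity is sufficient for exact small longitudinal solitons to exist in the rhombic array, whatever the three Kerr coefficients. In general, however, they are not the single pulses of the multi-scale theory.

In a mismatched array, at a non-exceptional velocity, a single pulse leaves a nonzero tail of size $\exp[-\pi/(2\varepsilon)+O(\ln(1/\varepsilon))]$ on the branch $\omega=-k$. The tails of several pulses cancel at quantized amplitudes, and this produces exact solitons with any number of humps. At finite amplitude, a single pulse can be free of radiation, as the closed-form solution (18) and its continuation show.

We have not determined whether exceptional velocities actually occur in a mismatched array. The stability of the solitons found here remains open, and the transverse solitons of [3] were not considered.

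## References

1. S. Mukherjee, R. R. Thomson, Opt. Lett. **40**, 5443 (2015).
2. D. Leykam, A. Andreanov, S. Flach, Adv. Phys. X **3**, 1473052 (2018).
3. D. V. Shaykin, *Solitons in a one-dimensional rhombic waveguide array*, arXiv:2506.07901 (2025).
4. A. I. Maimistov, E. I. Lyashko, E. O. Elyutin, J. Phys. Conf. Ser. **1628**, 012010 (2020).
5. A. B. Aceves, S. Wabnitz, Phys. Lett. A **141**, 37 (1989).
6. D. N. Christodoulides, R. I. Joseph, Phys. Rev. Lett. **62**, 1746 (1989).
7. A. R. Champneys, B. A. Malomed, J. Yang, D. J. Kaup, *"Embedded solitons": solitary waves in resonance with the linear spectrum*, arXiv:nlin/0005056.
8. H. Segur, M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987).
9. I. Baldomá, O. Castejón, T. M. Seara, *Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity*, arXiv:1202.1179.
10. D. C. Calvo, T. R. Akylas, Physica D **101**, 270 (1997).
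11. J. Yang, T. R. Akylas, *Continuous families of embedded solitons in the third-order NLS equation*, arXiv:nlin/0303058.
12. A. Mielke, P. Holmes, O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992).
13. I. Baldomá, M. Giralt, M. Guardia, *Coorbital homoclinic and chaotic dynamics in the restricted 3-body problem*, preprint (2023).
14. I. Baldomá, M. Guardia, D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.
15. I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press (2007).
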